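\documentclass[12pt, letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\ch}{ch}

\title{A Short Proof for the Planar Tur\'an Number of the 6-Cycle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The planar Tur\'an number $\ex_{\mathcal P}(n,H)$ is the largest size of an $H$-free planar graph of order $n$. Ghosh, Gy\H{o}ri, Martin, Paulos and Xiao proved the sharp bound $\ex_{\mathcal P}(n,C_6)\le\frac52n-7$ for $n\ge18$ by listing the possible clusters of triangular faces and estimating each in turn. We give a short, self-contained proof that needs no such list. It rests on the fact that, in a $C_6$-free graph, every maximal cluster of triangles, facial or not, has a vertex adjacent to all its other vertices.
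\end{abstract}
{\bf Keywords}\ \ Planar Tur\'an number, 6-cycle, Discharging

\section{Introduction and Main Results}
Graphs are finite and simple. We write $C_k$ for the cycle of length $k$, and $K_5^-$ for the complete graph on five vertices with one edge removed. A graph is $H$-free if it has no subgraph isomorphic to $H$.

Tur\'an's theorem \cite{Turan} determines how many edges force a complete subgraph of a given order. Dowden \cite{Dowden} asked the corresponding question for planar graphs: determine $\ex_{\mathcal P}(n,H)$, the largest number of edges of an $H$-free planar graph with $n$ vertices. He found sharp bounds for $H=C_4$ and $H=C_5$. Lan, Shi and Song \cite{LSS} showed that $\ex_{\mathcal P}(n,C_6)\le\frac{18}{7}(n-2)$ for $n\ge 6$. The sharp bound for $C_6$ is due to Ghosh, Gy\H{o}ri, Martin, Paulos and Xiao \cite{GGMPX}. We give new proofs of their three theorems, of which the first carries the difficulty.

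\begin{theorem}[\cite{GGMPX}]\label{thm:core}
A $2$-connected $C_6$-free plane graph with $n\ge6$ vertices and minimum degree at least $3$ has at most $\frac52n-7$ edges.
\end{theorem}

\begin{theorem}[\cite{GGMPX}]\label{thm:main}
For every $n\ge18$,
\[
\ex_{\mathcal P}(n,C_6)\le\frac52n-7.
\]
\end{theorem}

The threshold $18$ cannot be lowered, since a chain of four copies of $K_5^-$ joined at cut vertices has $17$ vertices and $36$ edges. Moreover, equality holds infinitely often.

\begin{theorem}[\cite{GGMPX}]\label{thm:construct}
For every integer $k\ge0$ there is a $C_6$-free planar graph with $n=18k+28$ vertices and $\frac52n-7$ edges.
\end{theorem}

The proof of Theorem~\ref{thm:core} in \cite{GGMPX} (we refer to the arXiv version) divides the graph into triangular-blocks, which are clusters of adjacent triangular faces. It finds eight types of block, estimates their contributions to Euler's formula in seventeen cases, and repairs the three cases that fail by grouping blocks together. The same method was later used for $C_5$ by Gy\H{o}ri, Wang and Zheng \cite{GWZ} and for $C_7$ by Shi, Walsh and Yu \cite{SWY}. We know of no other proof for $C_6$.

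We form clusters from \emph{all} triangles instead. These clusters may be arbitrarily large, but each has a vertex adjacent to all its other vertices (Lemma~\ref{lem:cone}). It follows that a cluster with $s$ vertices has at most $2s-2$ edges unless it is $K_5^-$. A single inequality, \eqref{eq:cone} below, then takes the place of the block-by-block estimates. A further gain is that the clusters are induced subgraphs, so they absorb most of the short faces that have chords.

Several ingredients are borrowed. From \cite{GGMPX} we keep junction vertices, the shortening of a face along a copy of $K_5^-$, the use of the surplus of edges lying in no triangle, the reductions leading to Theorem~\ref{thm:core}, and the substitution of $K_5^-$ in the construction. That paper also notes that its argument can be viewed as discharging. Clusters of all triangles were used in $C_5$-free graphs by Ergemlidze, Gy\H{o}ri, Methuku and Salia \cite{EGMS}. The parity argument that we apply at vertices of degree $3$ appears, for bipartite graphs, in \cite{GWZ}.

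We write $v(G)$, $e(G)$ and $\delta(G)$ for the order, size and minimum degree of $G$, and $|F|$ for the length of a face $F$. A $k$-face is a face of length $k$, and a $k$-path has $k$ edges. A triangle is any $3$-cycle, whether or not it bounds a face.

\section{Proof of Theorem~\ref{thm:construct}: Extremal Graph Construction}
We first build plane graphs $H_k$ with $5k+7$ vertices, $7k+7$ edges, girth $7$ and maximum degree at most $3$, each having a $7$-face $u_0u_1\dots u_6$ in which $u_1,u_2,u_5$ have degree $2$. Let $H_0=C_7$. To obtain $H_{k+1}$, place a new vertex $c$ in this face of $H_k$, join it to $u_5$ by an edge, and join it to $u_1$ and $u_2$ by new $3$-paths. Since $H_k$ has girth $7$, the vertex $u_5$ is at distance $3$ from $u_1$ and from $u_2$ in $H_k$. Hence every new cycle has length at least $3+3+1$. The face bounded by $u_1u_2$ and the two new $3$-paths, labelled starting from $c$, serves for the next step.

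Now replace each vertex of $H_k$ by a plane copy of $K_5^-$. For each edge $uv$ of $H_k$, identify one of the three outer vertices of the copy at $u$ with one of the copy at $v$, using different vertices for different edges. The resulting graph $G$ is planar. A cycle of $G$ either lies in one copy, and has length at most $5$, or traces a closed trail in $H_k$, and has length at least $7$. Finally,
\[
v(G)=5(5k+7)-(7k+7)=18k+28,\qquad e(G)=9(5k+7)=\tfrac52v(G)-7.
\]
This proves Theorem~\ref{thm:construct}.

\section{Definitions and Preliminaries}
Let $G$ be a $C_6$-free plane graph. We repeatedly use the following fact.
\begin{equation}\label{eq:five}
\text{No vertex outside a $5$-cycle is adjacent to both ends of an edge of that cycle.}
\end{equation}

\begin{definition}
A \textbf{cone} is a subgraph of $G$ induced by a vertex $w$ together with the vertices of a nonempty connected induced subgraph $L$ of its neighborhood. We call $w$ the \textbf{apex} and $L$ the \textbf{base}. A cone is \textbf{maximal} if no other cone contains it.
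\end{definition}

Edges and triangles are cones. Since the base is connected, any two edges of a cone are linked by a chain of triangles of the cone, consecutive triangles sharing an edge.

\begin{lemma}\label{lem:cone}
A maximal cone contains every triangle with which it shares an edge.
\end{lemma}
\begin{proof}
Let $K$ be a maximal cone with apex $w$ and base $L$. Suppose that $abz$ is a triangle with $ab\in E(K)$ and $z\notin V(K)$. Then $a,b\in V(L)$, as otherwise $z$ could be added to the base. The edge $ab$ lies on no $3$-path of $L$, because $w$ would close such a path to a $5$-cycle, contrary to \eqref{eq:five}. As $L$ is connected, every other vertex of $L$ is therefore adjacent to $a$ or $b$. For the same reason, there cannot be one such vertex adjacent to $a$ but not $b$ and another adjacent to $b$ but not $a$. So one of them, say $a$, is adjacent to all other vertices of $L$. Then $V(K)\cup\{z\}$ induces a larger cone with apex $a$, a contradiction.
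\end{proof}

Thus the maximal cone containing an edge is unique: it is obtained from that edge by repeatedly adding all triangles that share an edge with the current subgraph. In particular, the maximal cones partition $E(G)$.

\begin{lemma}\label{lem:sparse}
Every cone $K$ other than $K_5^-$ satisfies $e(K)\le2v(K)-2$. If $v(K)\ge6$, then some vertex has degree $2$ in $K$.
\end{lemma}
\begin{proof}
For $v(K)\le5$ this is immediate, as $K_5$ is not planar. Otherwise the base $L$ is connected and has at least five vertices. It has no $4$-path, since the apex would close one to a $6$-cycle. Hence $L$ has no cycle of length at least $4$ and no two edge-disjoint triangles. So $L$ has at most one cycle, and that cycle is a triangle. Therefore $L$ has a leaf, and $e(K)=v(L)+e(L)\le2v(L)=2v(K)-2$.
\end{proof}

\begin{definition}
Let $m(v)$ be the number of maximal cones containing the vertex $v$.
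\begin{enumerate}[label=(\roman*)]
\item A \textbf{junction vertex} is a vertex $v$ with $m(v)\ge2$. The number of junction vertices of a maximal cone $K$ is denoted by $j(K)$.
\item An edge is \textbf{trivial} if it lies in no triangle, that is, if it is itself a maximal cone.
\item A face of $G$ whose boundary lies in a maximal cone $K$ is an \textbf{interior face} of $K$. All other faces of $G$ are \textbf{exterior}.
\end{enumerate}
\end{definition}

A \emph{book} is a union of one or more triangles with a common edge, its \emph{spine}. A book with $s$ vertices has $2s-3$ edges. A \emph{diamond} is a book with two triangles, and its \emph{tips} are its two vertices of degree $2$.

\section{Proof of Theorem~\ref{thm:core}}
Let $G$ be a $2$-connected $C_6$-free plane graph with $n\ge6$ vertices and $\delta(G)\ge3$. We first describe the exterior faces. We then distribute a total charge of $5n-2e(G)-14$ and move it so that no charge is negative.

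Every face is bounded by a cycle and every edge lies on two faces. No $2$-path lies on two faces, since its middle vertex would have degree $2$. Every exterior face has length $4$, $5$ or at least $7$. By Lemma~\ref{lem:sparse}, no cone contains all vertices of $G$, so $2$-connectivity gives $j(K)\ge2$ for every maximal cone $K$.

\begin{proposition}\label{prop:faces}
The faces of length $4$ and $5$ have the following properties.
\begin{enumerate}[label=(\roman*)]
\item\label{it:two} No trivial edge lies on two $4$-faces.
\item\label{it:four} An exterior $4$-face either has at least three trivial edges, or can be labelled $x_1x_2x_3x_4$ so that $x_3x_4$ and $x_4x_1$ are trivial and $x_1x_2x_3$ lies in a maximal cone that is a diamond with tips $x_1,x_3$.
\item\label{it:five} An exterior $5$-face either has five trivial edges, or can be labelled $x_1x_2x_3x_4x_5$ so that $x_3x_4$, $x_4x_5$ and $x_5x_1$ are trivial and $x_1x_2x_3$ lies in a maximal cone that is a book with spine $x_1x_3$.
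\end{enumerate}
\end{proposition}

We call the faces in the second alternatives of \ref{it:four} and \ref{it:five} \emph{special}; see Figure~\ref{fig:special}.

\begin{figure}[ht]
\centering
\begin{tikzpicture}
\coordinate[label=above:$x_1$] (a) at (0,1.2);
\coordinate[label=right:$x_2$] (b) at (0,0);
\coordinate[label=below:$x_3$] (c) at (0,-1.2);
\coordinate[label=right:$x_4$] (d) at (2.2,0);
\coordinate[label=left:$w$] (w) at (-1.3,0);
\draw[very thick] (a)--(b)--(c)--(w)--(a) (w)--(b);
\draw[very thick,dashed] (c)--(d)--(a);
\foreach \p in {a,b,c,d,w} \fill (\p) circle (2.5pt);
\node at (1.15,0) {$F$};
\end{tikzpicture}
\qquad\qquad
\begin{tikzpicture}
\coordinate[label=above:$x_1$] (a) at (0,1.2);
\coordinate[label=right:$x_2$] (b) at (0.8,0);
\coordinate[label=below:$x_3$] (c) at (0,-1.2);
\coordinate[label=right:$x_4$] (d) at (2.6,-0.7);
\coordinate[label=right:$x_5$] (e) at (2.6,0.7);
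\coordinate (w) at (-0.9,0);
\draw[very thick] (a)--(b)--(c)--(w)--(a)--(c);
\draw[very thick,dashed] (c)--(d)--(e)--(a);
\foreach \p in {a,b,c,d,e,w} \fill (\p) circle (2.5pt);
\node at (2,0) {$F$};
\end{tikzpicture}
\caption{The two kinds of special face $F$. Dashed edges are trivial. The rest of $G$ is not shown, and the triangles need not be faces.}
\label{fig:special}
\end{figure}

\begin{proof}
\ref{it:two} Suppose that a trivial edge $ab$ lies on two faces $abcd$ and $abc'd'$. Then $c\ne d'$ and $c'\ne d$ because $ab$ is in no triangle. Also $c\ne c'$ and $d\ne d'$ because no $2$-path lies on two faces. So $bcdad'c'$ is a $6$-cycle.

\ref{it:four} An exterior $4$-face $F$ has no chord, since otherwise it would lie in a cone. So a triangle on an edge of $F$ has its third vertex off $F$. Two such triangles on different edges must have the same third vertex, or they would extend $F$ to a $6$-cycle. Suppose that $F$ has at least two nontrivial edges. Then all these triangles have the same third vertex $w$. As $F$ lies in no cone, $w$ has exactly three neighbors on $F$, say $x_1,x_2,x_3$. Hence $x_3x_4$ and $x_4x_1$ are trivial.

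The vertices $x_1,x_2,x_3,w$ induce a diamond. Each of its edges lies on one of the $5$-cycles $x_1x_2wx_3x_4$ and $x_1wx_2x_3x_4$, and none forms a triangle with $x_4$. By \eqref{eq:five}, no further triangle shares an edge with this diamond, so it is a maximal cone.

\ref{it:five} Let $F$ be an exterior $5$-face. It has at most one chord: two disjoint chords would cross, and two chords with a common end would put $F$ in a cone. By \eqref{eq:five}, a triangle on an edge of $F$ has its third vertex on $F$. So if there is no chord, all five edges are trivial. If there is a chord $x_1x_3$, then $x_3x_4$, $x_4x_5$ and $x_5x_1$ are trivial.

In the latter case, let $K$ be the maximal cone containing the triangle $x_1x_2x_3$. Being induced, $K$ avoids $x_4$ and $x_5$. Thus $K$ has no $3$-path from $x_1$ to $x_3$, as this would form a $6$-cycle with $x_3x_4x_5x_1$. Consider the book formed by all triangles on $x_1x_3$. Any further triangle on one of its edges would give such a $3$-path, so this book is $K$.
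\end{proof}

Call a maximal cone $K$ \emph{deficient} if it is a copy of $K_5^-$ and $j(K)=2$.

\begin{lemma}\label{lem:long}
Each deficient cone can be assigned to an exterior face of length at least $7$ so that each such face $F$ is assigned at most $|F|-7$ cones.
\end{lemma}
\begin{proof}
Let $K$ be deficient, with junction vertices $a$ and $c$. By $2$-connectivity, a component of $G-V(K)$ is joined to both. As $K$ is a triangulation, this component lies in a triangular face $abc$ of $K$. Since $b$ is not a junction vertex, the path $abc$ lies on a face $F$ of $G$ properly contained in that face of $K$. Then $F$ is exterior. It has two edges in $K$, which is not a book, so $|F|\ge7$ by Proposition~\ref{prop:faces}. Assign $K$ to $F$.

The paths $abc$ of the cones assigned to $F$ are edge-disjoint, and each can be replaced by its edge $ac$ to shorten the boundary cycle of $F$ by one. Doing this $|F|-6$ times would give a $6$-cycle, so there are at most $|F|-7$ such paths.
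\end{proof}

\subsubsection*{The charges.}
Give each vertex $v$, exterior face $F$ and maximal cone $K$ the charge
\begin{gather*}
\ch(v)=\max\{m(v)-2,0\},\qquad \ch(F)=|F|-7,\\
\ch(K)=3e(K)-2v(K)+j(K)+\sum_{F\text{ interior face of }K}(|F|-7).
\end{gather*}
Each vertex $v$ contributes $2+\ch(v)$ to $\sum_K(2v(K)-j(K))$. Also, $G$ has $e(G)-n+2$ faces, of total length $2e(G)$. So the total charge is
\begin{equation}\label{eq:total}
3e(G)-2n+2e(G)-7\bigl(e(G)-n+2\bigr)=5n-2e(G)-14.
\end{equation}
The plane graph $K$ has $e(K)-v(K)+2$ faces, and at least one of them contains a vertex of $G-V(K)$. So $K$ has at most $e(K)-v(K)+1$ interior faces. Each contributes at least $-4$, whence
\begin{equation}\label{eq:cone}
\ch(K)\ge\bigl(2v(K)-2-e(K)\bigr)+\bigl(j(K)-2\bigr).
\end{equation}
By Lemma~\ref{lem:sparse}, a deficient cone has charge at least $-1$ and every other maximal cone has nonnegative charge. If $K$ is a trivial edge or a book, then $\ch(K)\ge j(K)-1\ge1$.

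\subsubsection*{Discharging.}
We move the charge by the following rules.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} Each trivial edge sends $1/2$ to each of its two faces.
\item\label{R2} For each trivial edge on a $4$-face, each end $v$ with $m(v)\ge3$ sends $1/2$ to that face.
\item\label{R3} A special $5$-face receives $1/2$ from its book. A special $4$-face receives from its diamond $1/2$ for each tip $x$ with $m(x)=2$.
\item\label{R4} Each deficient cone receives $1$ from the face to which Lemma~\ref{lem:long} assigns it.
\end{enumerate}
We check that every final charge is nonnegative.

\medskip\noindent\emph{Vertices.}
Let $m(v)\ge3$. By Proposition~\ref{prop:faces}\ref{it:two}, $v$ sends at most $1/2$ for each trivial edge at $v$, and so at most $m(v)/2$ in all. The amount sent can exceed $m(v)-2$ only if $m(v)=3$ and $v$ has exactly three edges, each on exactly one $4$-face. This is impossible, because each face at $v$ contains exactly two of these edges.

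\medskip\noindent\emph{Exterior faces.}
Faces of length at least $7$ are covered by Lemma~\ref{lem:long}. A $5$-face needs $2$. It receives $3/2+1/2$ if it is special and $5/2$ otherwise.

A $4$-face needs $3$. A vertex between two of its trivial edges has a third edge, so it lies in at least three maximal cones and sends $1$ to the face by \ref{R2}. Hence a $4$-face with at least three trivial edges receives at least $3/2+2$. A special $4$-face receives $1$ from its trivial edges, $1$ from $x_4$, and $1/2$ for each of $x_1$ and $x_3$, by \ref{R2} or \ref{R3}.

\medskip\noindent\emph{Maximal cones.}
Deficient cones receive $1$ and trivial edges send $1$. The only other cones that take part are the books in \ref{R3}; let $K$ be one of them.

If $K$ pays a $4$-face, it is a diamond. A tip $x$ with $m(x)=2$ is on at most one trivial edge, and this edge is on at most one $4$-face. So $K$ sends at most $1$ to $4$-faces in all. As $\ch(K)\ge1$, we are done unless $K$ pays a $5$-face $x_1\dots x_5$.

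In that case every vertex of $K$ is a junction vertex, since $x_1$ and $x_3$ are on trivial edges and the others have degree $2$ in $K$. Thus $\ch(K)\ge v(K)-1$. Each $5$-face paid by $K$ is determined by its vertex $x_2$, because it contains the only two edges of $K$ at $x_2$. So $K$ sends at most $v(K)/2$ to $5$-faces. Altogether it sends at most $2+1=v(K)-1$ if it is a diamond, and at most $v(K)/2\le v(K)-1$ otherwise.

\medskip
By \eqref{eq:total}, we conclude that $5n-2e(G)-14\ge0$. This proves Theorem~\ref{thm:core}.

\section{Proof of Theorem~\ref{thm:main}}
Let $\psi(k)=\max\{9k/4,\,(5k-9)/2\}$. Since $\psi(k)/k$ is nondecreasing for $k>0$, we have $\psi(k)+\psi(\ell)\le\psi(k+\ell)$ for $k,\ell>0$. We show by induction that every $C_6$-free plane graph $G$ with $n\ge1$ vertices satisfies
\begin{equation}\label{eq:all}
e(G)\le\psi(n-1)=\max\left\{\tfrac94(n-1),\ \tfrac52n-7\right\}.
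\end{equation}
For $n=1,\dots,5$ we have $e(G)\le0,1,3,6,9$ respectively, so \eqref{eq:all} holds. Let $n\ge6$. If some vertex has degree at most $2$, then deleting it gives
\[
e(G)\le\psi(n-2)+2\le\psi(n-2)+\psi(1)\le\psi(n-1).
\]
If $G$ is not $2$-connected, then it is the union of two subgraphs of orders $n_1,n_2\ge2$ with exactly one common vertex, and
\[
e(G)\le\psi(n_1-1)+\psi(n_2-1)\le\psi(n-1).
\]
In the remaining case Theorem~\ref{thm:core} applies. This proves \eqref{eq:all}.

For $n\ge19$, the maximum in \eqref{eq:all} is $\frac52n-7$. For $n=18$ it is $38\frac14$, so $e(G)\le38=\frac52\cdot18-7$. This proves Theorem~\ref{thm:main}.

\section{Conclusions}
Lemma~\ref{lem:cone} does not use planarity, so the maximal cones partition the edges of every $C_6$-free graph. This fails for $C_7$-free graphs: the maximal cones of the octahedron are wheels that share edges. A similar shortening of the proof for $C_7$ in \cite{SWY} would therefore need a wider class of clusters.

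\end{document}
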